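\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\es}{\varepsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\vvv}{\mathcal{V}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\iii}{\mathcal{I}}
\newcommand{\ees}{\mathcal{E}}
\newcommand{\gum}{\mathcal{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\suc}{\mathsf{S}}
\newcommand{\lm}{\lambda}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\medskip\noindent{\it Step~#1:}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The exit law on a separatrix for irreversible diffusions with small noise}
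\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine where and how the diffusion
$$
\mathrm dX_t=b(X_t)\dd t+\sqrt{2\es}\,\sigma(X_t)\dd B_t,\qquad X_t\in\rr^d,
$$
first leaves the basin of an attractor, when the cheapest exit leads to a hyperbolic equilibrium or periodic orbit. The process need not be reversible, the quasipotential need not be smooth, and the attractor may be chaotic. We show that the exit occurs at the point of the optimal path where the remaining action equals $\es$ times a standard exponential variable. At a saddle we prove, in every dimension, the limit laws predicted by Maier and Stein in 1997. According to the ratio of two eigenvalues, the rescaled exit point converges to a Weibull variable or to the sum of a Gaussian vector and an integral of the Brownian meander. We also extend to every dimension the Gumbel laws for the exit through a periodic orbit and for the duration of reactive paths. The proof reconstructs the last excursion from local information near the attractor.

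\smallskip
\noindent
{\bf AMS subject classifications:} 60F10, 60H10, 60J60, 37H30

\smallskip
\noindent
{\bf Keywords:} exit problem, characteristic boundary, instanton, Weibull and Gumbel laws, Brownian meander
\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}
We start from the stochastic differential equation
\begin{equation}\label{sde}
\mathrm dX_t=b(X_t)\dd t+\sqrt{2\es}\,\sigma(X_t)\dd B_t
\end{equation}
in $\rr^d$, $d\ge2$. The coefficients are smooth, and $a=\sigma\sigma^\top$ is everywhere positive definite. The Freidlin--Wentzell action of a path $\phi$ is
$$
I_{[s,t]}(\phi)=\frac14\int_s^t\big\langle a(\phi)^{-1}(\dot\phi-b(\phi)),\,\dot\phi-b(\phi)\big\rangle ,
$$
and $\vvv(x,y)$ is the infimum of the actions of paths going from $x$ to $y$ in any finite time.

Let $\aaa$ be a compact, invariant, asymptotically stable set of $\dot x=b(x)$, and let $G$ be its basin of attraction. Put
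$$
V(y)=\inf_{x\in\aaa}\vvv(x,y),\qquad \Delta=\inf_{\partial G}V .
$$
Our subject is the law of $X_\tau$ as $\es\to0$, where $\tau$ is the first exit time from $G$. We always assume the following.
\begin{itemize}
\item[\bf(H1)] The function $\vvv$ vanishes on $\aaa\times\aaa$.
\item[\bf(H2)] The set $K=\{x\in\bar G:V(x)\le\Delta\}$ is compact, and $Z=K\cap\partial G$ is a hyperbolic equilibrium or a hyperbolic periodic orbit with exactly one unstable direction. Near $Z$, the basin $G$ is one of the two sides of the local stable manifold $S$ of $Z$.
\end{itemize}
Condition (H1) holds for a sink, for a limit cycle, and for any attractor with a dense forward orbit.

\begin{definition}
An \emph{instanton} is a path $\gamma:\rr\to G$ of total action $\Delta$ that approaches $\aaa$ as $t\to-\infty$ and approaches $Z$ as $t\to+\infty$.
\end{definition}

We shall see that instantons exist. Some of the results need one more condition.
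\begin{itemize}
\item[\bf(H3)] The instanton $\gamma$ is unique up to a shift of time.
\end{itemize}
Under (H3), fix a compact neighborhood $A\subset G$ of $\aaa$ such that $\gamma(t)$ is interior to $A$ for $t<0$ and lies outside $A$ for $t>0$. After a shift of time, any set $\{V\le\Delta'\}$ with $0<\Delta'<\Delta$ has this property. Let $T$ be the time between the last visit of $X$ to $A$ before $\tau$ and $\tau$ itself, and let
$$
\iii(t)=I_{[t,\infty)}(\gamma)
$$
be the action that remains on the instanton at time $t$. We write $\ees$ for an exponential variable of mean one and $\gum=-\ln\ees$ for a Gumbel variable. All limits below are uniform for initial points in compact subsets of $G$.

\begin{theorem}\label{th1}
Under {\rm(H1)--(H3)}, as $\es\to0$,
$$
\frac{\iii(T)}{\es}\Rightarrow\ees,\qquad \sup_{0\le t\le T}|X_{\tau-T+t}-\gamma(t)|\to0\quad\text{in probability}.
$$
Suppose that $Z$ is a periodic orbit with period $P$ and unstable multiplier $e^{\lm P}$. Then there are a solution $z(t)$ on $Z$ and a smooth increasing function $\vartheta$ with $\vartheta(t+P)=\vartheta(t)+2\lm P$, both independent of $\es$, such that
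$$
X_\tau-z(T)\to0\quad\text{in probability},\qquad \vartheta(T)-|\ln\es|\Rightarrow\gum .
$$
\end{theorem}

Now let $Z=\{z\}$ be an equilibrium and $M=Db(z)$. Denote by $\lm>0$ the unstable eigenvalue of $M$, and by $-\mu<0$ the largest real part of the other eigenvalues. Let $\xi$ be the vector pointing into $G$ with $M^\top\xi=\lm\xi$ and $\langle a(z)\xi,\xi\rangle=\lm$. Set
$$
v_0=\lm^{-1}a(z)\xi,\qquad g=(M-\lm)v_0\in\xi^\perp=T_zS .
$$
Let $N$ be a centered Gaussian vector in $\xi^\perp$ with covariance
$$
2\int_0^\infty e^{Ms}\big(a(z)-\lm v_0v_0^\top\big)e^{M^\top s}\dd s,
$$
and let $(\mm(u))_{0\le u\le1}$ be an independent Brownian meander. Its endpoint $\mm(1)$ has the Rayleigh law, which is the law of $\sqrt{2\ees}$. Under (H3), the limit $c_\gamma=\lim_{t\to\infty}e^{2\lm t}\iii(t)$ exists in $(0,\infty)$, so Theorem \ref{th1} gives
\begin{equation}\label{Tgum}
2\lm T-\ln(c_\gamma/\es)\Rightarrow\gum .
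\end{equation}

\begin{theorem}\label{th2}
Assume {\rm(H1)} and {\rm(H2)} with $Z=\{z\}$.
\begin{itemize}
\item[\rm(i)] If $\mu>\lm$, then
$$
\frac{X_\tau-z}{\sqrt\es}\Rightarrow N+\int_0^\infty \mm(1-e^{-2\lm s})\,e^{(M+\lm)s}g\dd s .
$$
\item[\rm(ii)] Let $\mu<\lm$, assume {\rm(H3)}, and suppose that the eigenvalues of real part $-\mu$ are semisimple. Then their real invariant subspace contains a vector $u$ with $\gamma(t)-z=e^{Mt}u+o(e^{-\mu t})$, and
$$
X_\tau-z=e^{MT}u+o_\pp(\es^{\mu/2\lm}).
$$
If $-\mu$ is the only eigenvalue with this real part, then
$$
\es^{-\mu/2\lm}(X_\tau-z)\Rightarrow(\ees/c_\gamma)^{\mu/2\lm}\,u .
$$
\item[\rm(iii)] If $d=2$ and $\mu=\lm$, then
$$
\frac{X_\tau-z}{\sqrt\es\,|\ln\es|}\Rightarrow\frac{\mm(1)}{2\lm}\,g .
$$
\end{itemize}
\end{theorem}

The variable $\ees^{\mu/2\lm}$ is Weibull with shape parameter $2\lm/\mu$. If the leading eigenvalues in (ii) form a complex pair and $u\ne0$, then by \eqref{Tgum} the rescaled law lies near a logarithmic spiral that turns periodically in $\ln\es$, and there is no limit.

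A simple case with $u\neq0$ is $\sigma=\mathrm{Id}$, $b(x)=(x_1-x_1^3,\,-\mu x_2+f(x_1))$, $\aaa=\{(1,0)\}$. Here $0<\mu<1$, and $f\ge0$ is a nonzero bump supported in $(0,1)$. The instanton solves $\dot x_1=x_1^3-x_1$, $\dot x_2=-\mu x_2+f(x_1)$. When $u=0$ in (ii), or $g=0$ in (iii), the theorem only bounds the scale of $X_\tau-z$. We do not identify the finer scale in these degenerate cases.

The last result concerns a complete transition. Let $F$ be a closed set disjoint from $\bar G$, and let $\chi(t)$ be the branch of the unstable manifold of $z$ that points out of $G$. Suppose that $\chi(t)\notin F$ for $t<0$ and that $\chi(t)$ is interior to $F$ for small $t>0$. Let $T_F$ be the duration of the \emph{reactive path}, which runs from the last visit to $A$ before $F$ is hit until that hit.

\begin{theorem}\label{th3}
Assume {\rm(H1)--(H3)} with $Z=\{z\}$, and put $c_F=\lim_{t\to-\infty}e^{-\lm t}|\langle\xi,\chi(t)-z\rangle|$. Then
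$$
\lm T_F-\ln\big(\sqrt{2c_\gamma}\,c_F/\es\big)\Rightarrow\gum .
$$
\end{theorem}

We now place these results among earlier ones. Large deviations show that $X_\tau$ concentrates near $Z$ \cite{FW,Day90}, but they do not see its fluctuations. Bobrovsky and Schuss \cite{BS} found by formal expansions that the exit law can be skewed away from a saddle. Rigorous results on skewing in the plane are due to Bobrovsky and Zeitouni \cite{BZ} and to Day \cite{Day94}. Maier and Stein \cite{MS} then gave a formal classification of the planar limit laws. They predicted a Weibull law on the scale $\es^{\mu/2\lm}$ for $\mu<\lm$, with $u\ne0$ as the generic situation. For $\mu>\lm$ they predicted a non-Gaussian law on the scale $\sqrt\es$ and computed its moments. Their picture remains the reference in the physics literature \cite{FV}. To our knowledge it has not been proved for general nonlinear systems, even in the plane. Theorem \ref{th2} proves it, and also treats higher dimensions and the planar resonance.

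For a periodic boundary in the plane, Day \cite{Day92,Day94} discovered that the exit law rotates with $\ln\es$, and Berglund and Gentz \cite{BG} identified its Gumbel profile. The Gumbel law for reactive paths was proved in dimension one by C\'erou, Guyader, Leli\`evre and Malrieu \cite{CGLM} and by Bakhtin \cite{Bak}; see \cite{Ber} for the link between the two laws. Theorems \ref{th1} and \ref{th3} remove these restrictions on the dimension. The \emph{mean} exit time of an irreversible process is a separate question, studied for instance in \cite{BR,LMN1,LMN2}. No sharp asymptotics of it is needed here.

\medskip
The proof has a global and a local part. Following Martirosyan \cite{Mar}, we measure costs from the attractor as a whole, so its structure plays no role. The global part also resembles that paper in that a law attached to the long-time behavior is recovered from local information at stopping times. We do this by an exact last-visit identity of Khasminskii type.\footnote{We do not use the formula of \cite[Proposition 3.1]{Mar} itself. It averages over a window placed after a general stopping time, and it requires further assumptions. For an irreducible finite chain and the hitting time of a given state, the average over a short window is close to the Dirac mass at that state, and not to the stationary law.} It shows that the exit law is a mixture of conditioned laws started near the instanton.

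In the local part, a change of measure turns $Z$ into a sink. The exit then becomes the passage of a Brownian motion through a level, biased by an explicit weight. Several ingredients here have precedents. The function $\ell$ of Lemma \ref{ell} is a boundary layer function as in \cite{MaSc,BLM}. Conditioned processes were used for this problem in \cite{Day92}, and Brownian time changes in \cite{Day95,Bak}. The description of the conditioned normal coordinate by a meander should be credited to \cite{MS}.

\subsection*{Notation}
We write $\Rightarrow$ for convergence in law. The symbol $o_\pp(1)$ denotes a variable tending to zero in probability, and $O_\pp(1)$ a tight one. The law of \eqref{sde} issued from $x$ is $\pp_x$. Positive constants independent of $\es$ are denoted by $c$ and $C$, and $t_\es=(\ln\es)^2$. No growth condition is imposed on the coefficients. An exploding solution is sent to a cemetery, and the variables in the theorems turn out to be defined on events of probability tending to one.

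\section{Notions of action and of distance to the separatrix}
The function $\vvv$ is continuous and satisfies the triangle inequality. Hence $V(\phi_t)-V(\phi_s)\le I_{[s,t]}(\phi)$ for every path. Since $V=0$ on $\aaa$ and $V=\Delta$ on $Z$, no path from $\aaa$ to $Z$ costs less than $\Delta$. An instanton is therefore a minimizer on each compact interval. Together with its momentum $p=\frac12a^{-1}(\dot\gamma-b)$, it solves Hamilton's equations for
$$
H(x,p)=\langle b(x),p\rangle+\langle a(x)p,p\rangle .
$$
The set $\{p=0\}$ is invariant, and orbits of $b$ in $G$ do not approach $Z$. Consequently \emph{the momentum of an instanton never vanishes}, and $V$ increases strictly along it.

The next lemma, proved in the appendix, provides the right normal coordinate near $Z$.

\begin{lemma}\label{ell}
Near $Z$ there is a smooth function $\ell$ with $\nabla\ell\neq0$, $S=\{\ell=0\}$, $G=\{\ell>0\}$ and
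\begin{equation}\label{hj}
\langle b,\nabla\ell\rangle=q\,\ell,\qquad\text{where } q=\langle a\nabla\ell,\nabla\ell\rangle .
\end{equation}
Moreover, $Z$ is a hyperbolic attracting equilibrium or cycle of the field $\beta=b-2\ell\,a\nabla\ell$.
\end{lemma}

Let $\psi_t$ be the flow of $\beta$. As $\langle\beta,\nabla\ell\rangle=-q\ell$, we have
\begin{equation}\label{decay}
\ell(\psi_ty)=\ell(y)\exp\Big(-\int_0^tq(\psi_sy)\dd s\Big),\qquad I_{[0,\infty)}(\psi_\cdot y)=\tfrac12\ell(y)^2 .
\end{equation}
If $Z=\{z\}$, differentiating \eqref{hj} at $z$ gives $\nabla\ell(z)=\xi$ and $q(z)=\lm$. In this case we put $M_*=D\beta(z)=M-2\lm v_0\xi^\top$. Then
\begin{equation}\label{Mstar}
M_*=M\ \text{ on }\xi^\perp,\qquad M_*v_0=-\lm v_0+g,\qquad \langle\xi,v_0\rangle=1 .
\end{equation}

For large $t_0$, the function $\Psi(x)=\int_0^{t_0}\dist(\psi_tx,Z)^2\dd t$ is smooth near $Z$ and comparable to $\dist(x,Z)^2$. It satisfies $\langle\beta,\nabla\Psi\rangle\le-c\Psi$ and $|\nabla\Psi|^2\le C\Psi$. Set
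$$
W=\tfrac12\ell^2,\qquad k=\tr(a\nabla^2W)=q+\ell\tr(a\nabla^2\ell).
$$
Fix $U=\{\Psi<r_0\}$ so small that all of the above holds near $\bar U$, that $\bar U$ misses $\aaa$ and $A$, and that $q,k\ge k_0>0$ on $\bar U$. Let $U_+=U\cap G$. For a trajectory issued from $y\in U_+$, let $\kappa$ be its exit time from $U_+$, and let $\suc$ be the event that $\ell=0$ at time $\kappa$. On $\suc$ we have $\kappa=\tau$.

Let $Y$ solve
$$
\mathrm dY_t=\beta(Y_t)\dd t+\sqrt{2\es}\,\sigma(Y_t)\dd B_t,\qquad Y_0=y,
$$
until it leaves $U$. Equation \eqref{hj} says that $H(x,-\nabla W)=0$. By It\^o's formula and Girsanov's theorem, every functional $f\ge0$ of the path stopped at $\kappa$ satisfies
\begin{equation}\label{gir}
\e_yf(X)=\e\Big[f(Y)\exp\Big(\frac{W(Y_\kappa)-W(y)}{\es}-\int_0^\kappa k(Y_s)\dd s\Big)\Big].
\end{equation}

\section{Proof of the exit laws}
The three theorems follow from two propositions, proved in Sections \ref{s:global} and \ref{s:local}, and from the bounds of the appendix. Neither proposition uses (H3).

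\begin{proposition}\label{global}
There is a compact set $\Sigma\subset U_+$, contained in a level set of $\Psi$, with the following property. Let $\Gamma$ be the set of instantons with $\gamma(0)\in\Sigma$ and $\gamma(t)=\psi_t\gamma(0)$ for $t\ge0$. For any $\delta,L>0$ there are an event $\Omega_*$ of probability tending to one and a random time $\theta_*\in(L,\tau)$, defined on $\Omega_*$, such that:
\begin{itemize}
\item[\rm(a)] the point $y=X_{\theta_*}$ lies in $\Sigma$, and $\sup_{-L\le t\le0}|X_{\theta_*+t}-\gamma(t)|<\delta$ for some $\gamma\in\Gamma$;
\item[\rm(b)] given $\Omega_*$ and the trajectory up to $\theta_*$, the path $(X_{\theta_*+t})_{0\le t\le\tau-\theta_*}$ has law $\pp_y(\,\cdot\mid\suc)$.
\end{itemize}
In particular, $\Gamma$ is not empty.
\end{proposition}

\begin{proposition}\label{local}
Under $\pp_y(\,\cdot\mid\suc)$, uniformly for $y$ in a compact subset of $U_+$,
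$$
R:=\frac{\ell(\psi_\kappa y)}{\sqrt\es}\Rightarrow\mm(1),\qquad\sup_{t\le\kappa}|X_t-\psi_ty|=o_\pp(1).
$$
If $Z=\{z\}$, then $\big(R,(X_\kappa-\psi_\kappa y)/\sqrt\es\big)\Rightarrow(\mm(1),\Xi)$, where
\begin{equation}\label{Xi}
\Xi=N-\mm(1)v_0+\int_0^\infty\big(\mm(1-e^{-2\lm s})-\mm(1)\big)e^{(M+\lm)s}g\dd s .
\end{equation}
\end{proposition}

In the rest of this section, $y=X_{\theta_*}$ and $\kappa=\tau-\theta_*$. The limits in Proposition \ref{local} do not depend on the starting point. By Proposition \ref{global}(b), they therefore hold for this random $y$ as well.

\subsection{The remaining action}
We prove Theorem \ref{th1}. Since $\Psi$ decreases strictly along $\psi_t$, condition (H3) implies that $\Gamma$ has a single element $\gamma(s_0+\cdot)$. Here $s_0>0$, because $\bar U$ misses $A$. Put $y_0=\gamma(s_0)$.

Apply Proposition \ref{global} with $L=s_0+1$, and let $\delta$ tend to zero slowly with $\es$. The instanton leaves $A$ cleanly at time zero, and $X$ stays in $\bar U$ between $\theta_*$ and $\tau$. Hence
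\begin{equation}\label{match}
y=y_0+o_\pp(1),\qquad T=s_0+\kappa+o_\pp(1).
\end{equation}
The uniform closeness of the last excursion to $\gamma$ now follows from the two propositions and Lemma \ref{flow}(b).

By \eqref{decay}, $\iii(s_0+t)=\frac12\ell(\psi_ty_0)^2$ for $t\ge0$, and the logarithm of this function is Lipschitz. Lemma \ref{flow}(b) and \eqref{match} give
$$
\iii(T)/\es=\tfrac12R^2(1+o_\pp(1))\Rightarrow\tfrac12\mm(1)^2,
$$
and the limit has the law of $\ees$.

Let $z(t)$ be the solution on $Z$ to which $\gamma(t)$ converges exponentially. By \eqref{decay},
$$
\iii(t)\sim e^{-\vartheta(t)},\qquad\vartheta(t)=\mathrm{const}+2\int_0^tq(z(s))\dd s .
$$
For an equilibrium this proves the existence of $c_\gamma$. For a periodic orbit, \eqref{hj} shows that the unstable multiplier is $\exp\int_0^Pq(z(s))\dd s$. Since $T\to\infty$ in probability, the remaining assertions follow.\qed

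\subsection{The exit point at a saddle}
We prove Theorem \ref{th2}. Let $\nu=\min(\lm,\mu)$. Proposition \ref{local} and \eqref{decay} give $\kappa=|\ln\es|/2\lm+O_\pp(1)$. Lemma \ref{flow}(c) provides the expansion
\begin{equation}\label{expand}
\psi_ty-z=e^{M_*t}u(y)+O(e^{-(\nu+c)t}).
\end{equation}
We also have $\ell(x)=\langle\xi,x-z\rangle+O(|x-z|^2)$.

\medskip
{\it Case $\mu>\lm$.} By \eqref{Mstar}, the leading eigenvalue $-\lm$ of $M_*$ is simple, with eigenvector
$$
v=v_0+\int_0^\infty e^{(M+\lm)s}g\dd s,\qquad\langle\xi,v\rangle=1 .
$$
Thus $\psi_ty-z=\ell(\psi_ty)v+O(e^{-(\lm+c)t})$. Proposition \ref{local} yields $(X_\tau-z)/\sqrt\es\Rightarrow\mm(1)v+\Xi$, which is the stated limit.

\medskip
{\it Case $\mu<\lm$.} The leading invariant subspace of $M_*$ lies in $\xi^\perp$. On it, $M_*=M$ and $\|e^{Mt}\|\le Ce^{-\mu t}$. The vector $u=e^{-Ms_0}u(y_0)$ gives the asserted expansion of $\gamma$. Since $X_\tau=\psi_\kappa y+O_\pp(\sqrt\es)$ and $u(\cdot)$ is continuous, \eqref{match} and \eqref{expand} imply
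$$
X_\tau-z=e^{MT}u+o_\pp(\es^{\mu/2\lm}).
$$
When $e^{MT}u=e^{-\mu T}u$, the Weibull limit follows from \eqref{Tgum}.

\medskip
{\it Case $d=2$, $\mu=\lm$.} Now $M_*+\lm=g\xi^\top$, so $e^{M_*t}=e^{-\lm t}(\mathrm{Id}+t\,g\xi^\top)$. Hence $\psi_ty-z=t\,\ell(\psi_ty)g+O(e^{-\lm t})$, and $X_\tau-z=\sqrt\es\,\kappa Rg+O_\pp(\sqrt\es)$.\qed

\subsection{Reactive paths}
We prove Theorem \ref{th3}.

\step{1} Start the process at points of $S$ that tend to $z$. Complete $\ell$ to coordinates $(\ell,h)$ in which the local unstable manifold is $\{h=0\}$. After a linear change of $h$, we have $\langle h,Dh\,b\rangle\le-c|h|^2$ in a small box $\{|\ell|<r,\ |h|<r\}$. Let $\kappa'$ be the minimum of $t_\es$ and the exit time from this box. The generator applied to $(|h|^2+\es)^{1/2}$ is at most $-c|h|+C\sqrt\es$. Dynkin's formula gives
\begin{equation}\label{hsmall}
|h(X_{\kappa'})|+\int_0^{\kappa'}|h(X_t)|\dd t=o_\pp(1).
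\end{equation}
Let $\Theta_t=\int_0^tq(X_s)\dd s$. By \eqref{hj}, It\^o's formula and a time change, there is a standard Brownian motion $\bbb$ such that
\begin{equation}\label{out}
e^{-\Theta_t}\ell(X_t)=\sqrt\es\,\bbb(1-e^{-2\Theta_t})+O(\es),\qquad t\le\kappa' .
\end{equation}
With probability tending to one, the box is therefore left before $t_\es$, through the face $\ell=\pm r$ whose sign is that of $\bbb(1)$. Moreover,
$$
\Theta_{\kappa'}=\ln\frac r{\sqrt\es\,|\bbb(1)|}+o_\pp(1).
$$

Let $\bar q(\ell)$ be the value of $q$ at $(\ell,0)$. By \eqref{hsmall},
$$
\lm\kappa'-\Theta_{\kappa'}=\int_0^{\kappa'}\Big(\frac\lm{\bar q(\ell(X_t))}-1\Big)\dd\Theta_t+o_\pp(1).
$$
Regard $\ell(X_t)$ as a function of $s=\Theta_{\kappa'}-\Theta_t$. By \eqref{out}, it tends to $\pm re^{-s}$ and is bounded by $O_\pp(1)e^{-s}$. On $\{\bbb(1)<0\}$ the last integral thus tends to $j=\int_0^r(\lm/\bar q(-s)-1)\,s^{-1}\dd s$.

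Along $\chi$ we have $\frac{\mathrm d}{\mathrm dt}\ln|\ell|=\bar q(\ell)$. So $\chi$ crosses $\ell=-r$ at the time $t_r$ given by $\lm t_r=\ln(r/c_F)+j$. After $\kappa'$, the process follows the corresponding unstable branch on bounded time intervals. Up to events of vanishing probability, we obtain the following alternative.
\begin{itemize}
\item If $\bbb(1)>0$, the process reaches $A$ before $F$.
\item If $\bbb(1)<0$, it reaches $F$ before $A$, at the time
$$
\kappa'-t_r+o_\pp(1)=\frac1\lm\ln\frac{c_F}{\sqrt\es\,|\bbb(1)|}+o_\pp(1).
$$
\end{itemize}

\step{2} Divide the trajectory into attempts. An attempt runs until the exit from $G$, and then until $A\cup F$ is hit. All attempts after the first start in the compact set $A$, so Theorem \ref{th1} applies to them uniformly. It gives $X_\tau\to z$ and
$$
\lm T=\ln\frac{\sqrt{2c_\gamma}}{\sqrt\es\,\sqrt{2\ees_\es}}+o_\pp(1),\qquad\ees_\es\Rightarrow\ees .
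$$
By Step 1 and the strong Markov property, $\bbb(1)$ is asymptotically independent of $\ees_\es$, and each attempt succeeds with conditional probability tending to $1/2$. The number of attempts is therefore tight. In the successful one,
$$
\lm T_F-\ln\big(\sqrt{2c_\gamma}\,c_F/\es\big)\Rightarrow-\ln\big(\sqrt{2\ees}\,|\bbb(1)|\big),
$$
with independent factors. By the duplication formula, the moment of order $s>0$ of $\sqrt{2\ees}\,|\bbb(1)|$ is
$$
2^s\pi^{-1/2}\,\Gamma(1+\tfrac s2)\,\Gamma(\tfrac{1+s}2)=\Gamma(1+s).
$$
This product is thus exponential with mean one.\qed

\section{Abstract result}
Let $X$ be a Markov process with continuous paths in a metric space. Let $\tau$ be its exit time from an open set $G$, and let $O\subset G$ be a Borel set. Call an integer $n\in[0,\tau)$ a \emph{visit} if $X_n\in O$. Define a measure on $O$ by
$$
\nu_x(\cdot)=\sum_{n\ge0}\pp_x\{n\text{ is a visit},\ X_n\in\cdot\},
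$$
and let $\mathsf N$ be the set of trajectories with no visit $n\ge1$. The next statement expresses the end of the trajectory through the local object $\nu_x$.

\begin{proposition}\label{abstract}
Suppose that $\pp_y\{\tau\le m\}\ge p>0$ for some integer $m\ge1$ and all $y\in O$. Then $\nu_x(O)\le m/p$. In particular, if there is a visit, there is almost surely a last one, $n_*$. For any measurable set $\mathsf E$ of trajectories,
\begin{equation}\label{recon}
\pp_x\{n_*\text{ exists},\ X_{n_*+\cdot}\in\mathsf E\}=\int_O\pp_y(\mathsf E\cap\mathsf N)\,\nu_x(\mathrm dy).
\end{equation}
\end{proposition}

\begin{proof}
Mark the first visit, then the first visit at least $m$ units of time later, and so on. Given the past, a marked visit is the last marked one with probability at least $p$. The mean number of marked visits is thus at most $1/p$, and each of them accounts for at most $m$ visits. Finally, $n_*=n$ means that $n$ is a visit and $X_{n+\cdot}\in\mathsf N$. Apply the Markov property at time $n$ and sum over $n$.
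\end{proof}

\section{The last excursion follows an instanton}\label{s:global}
Here we prove Proposition \ref{global}. We say that a trajectory \emph{rests} in a set if it spends there a whole closed time interval of length one contained in $[1,\infty)$.

\step{1} {\it Choice of $\Sigma$.} Take $r^2=c_0$ in Lemma \ref{leave}, and apply Lemma \ref{rest}(b) to the compact set $\partial U\cap\{\ell\ge r\}\subset G$. We obtain $c_2>0$ such that, for every open neighborhood $O\subset G$ of $\aaa$ and all small $\es$,
\begin{equation}\label{fail}
\pp_y\{\suc\text{ fails and $X$ does not rest in $O$ before }\tau\}\le e^{-2c_2/\es}
\end{equation}
whenever $y\in U_+$ and $\Psi(y)\le r_0/2$. Choose $U'=\{\Psi<r_1\}$ with $r_1\le r_0/2$ so small that $V\ge\Delta-c_2$ on $\bar U'$.

Let $\mathbb B$ be an open ball containing $K$. The compact set $\partial(G\cap\mathbb B)\setminus U'$ lies in $\bar G$ and misses $K$. Hence $V\ge\Delta+2c_1$ on it, for some $c_1\in(0,c_2]$. Define
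$$
Q=\{x\in\bar G\cap\bar{\mathbb B}:V(x)\le\Delta+c_1\}\setminus U',\qquad\Sigma=Q\cap\partial U' .
$$
Both sets are compact subsets of $G$, and $Q$ is a neighborhood of $\aaa$.

\step{2} {\it Almost optimal paths.} Call a path $\phi$ on $[0,t]$ \emph{close} if $t>L$ and $\sup_{-L\le s\le0}|\phi(t+s)-\gamma(s)|<\delta$ for some $\gamma\in\Gamma$. We claim that there is $\eta\in(0,c_1]$ such that every path $\phi:[0,t]\to Q$ with
\begin{equation}\label{almost}
\dist(\phi(0),\aaa)\le\eta,\qquad\phi(t)\in\Sigma,\qquad I_{[0,t]}(\phi)+W(\phi(t))\le\Delta+\eta
\end{equation}
is close.

Suppose not, and take counterexamples $\phi_n$ with $\eta_n\to0$. Shift them to $[-t_n,0]$ and continue them by the flow $\psi_t$ for $t\ge0$. By \eqref{decay}, their total actions are at most $\Delta+\eta_n$. Along a subsequence, $t_n\to t_\infty\le\infty$ and $\phi_n$ converges locally uniformly to a path $\gamma$ of action at most $\Delta$. If $t_\infty<\infty$, then $\gamma(-t_\infty)\in\aaa$, and we continue $\gamma$ backwards by an orbit in $\aaa$.

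On $(-\infty,0]$ the path $\gamma$ stays in $Q$ and has finite action. Every limit of its translates towards $-\infty$ is thus a complete orbit of $b$ in $Q$. Such an orbit lies in $\aaa$, since $\aaa$ attracts $Q$ uniformly. Hence $\gamma$ is an instanton, and $\gamma\in\Gamma$. Its momentum never vanishes, which rules out $t_\infty<\infty$. Therefore $\phi_n$ is close for large $n$, a contradiction.

\step{3} {\it The mass of $\nu_x$.} Let $\eta_1=\eta/10$. Choose an open neighborhood $O$ of $\aaa$ with the following properties. Its closure is interior to $Q$, misses $\bar U$, and lies within distance $\eta$ of $\aaa$. Moreover, $V(y)<\eta_1$ and $\inf_{x\in\aaa}\vvv(y,x)<\eta_1$ for $y\in\bar O$.

By (H1) and (H2), every point of $\bar O$ can be joined to the complement of $\bar G$ with action less than $\Delta+2\eta_1$: go to $\aaa$, then to $Z$, then across $S$. The lower bound in Theorem \ref{ldp} and compactness give an integer $m$ such that $\pp_y\{\tau\le m\}\ge e^{-(\Delta+3\eta_1)/\es}$ on $\bar O$ for small $\es$. By Proposition \ref{abstract},
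\begin{equation}\label{mass}
\nu_x(O)\le m\,e^{(\Delta+3\eta_1)/\es}.
\end{equation}

\step{4} {\it Bad excursions.} Let the process start at $y\in O$, and let $\theta$ be the first time at which $X\in\bar U'$ or $V(X)\ge\Delta+c_1$. Up to time $\theta$ the process stays in $Q$. By Lemma \ref{rest}(a) we can fix $n$ such that
$$
\sup_{y\in O}\pp_y(\mathsf N\cap\{\theta>n\})\le e^{-(\Delta+\eta)/\es}.
$$
Let $\mathsf D$ be the event that $\theta\le n$, $X_\theta\in\Sigma$, the path on $[0,\theta]$ is close, and there is no visit in $[1,\theta]$. Let $\suc_\theta$ be the event that $X_\theta\in\Sigma$ and $X_{\theta+\cdot}\in\suc$. Then $\mathsf D\cap\suc_\theta\subset\mathsf N$. On the remaining part of $\mathsf N\cap\{\theta\le n\}$, one of three things happens. We bound each by Theorem \ref{ldp} on $[0,n]$.
\begin{itemize}
\item We have $V(X_\theta)=\Delta+c_1$. This requires an action of at least $\Delta+c_1-\eta_1$.
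\item We have $X_\theta\in\Sigma$, the event $\suc_\theta$ fails, and there is no later visit. Reaching $\Sigma$ requires an action of at least $\Delta-c_2-\eta_1$. By \eqref{fail}, the total exponent is at least $\Delta+c_2-\eta_1$.
\item We have $X_\theta\in\Sigma$ and $\suc_\theta$ holds, but the path on $[0,\theta]$ is not close. By Lemma \ref{leave}, the conditional probability of $\suc_\theta$ is at most $e^{-W(X_\theta)/\es}$. Cover the range of $W$ on $\Sigma$ by finitely many closed intervals of length $\eta_1$. For each interval, consider the paths that start in $\bar O$ and, at some time $t\le n$, have stayed in $Q$, are in $\Sigma$ with $W$ in that interval, and are not close on $[0,t]$. These paths form a closed set. Step 2 shows that the total exponent is at least $\Delta+\eta-\eta_1$.
\end{itemize}
All these exponents are at least $\Delta+9\eta_1$. For small $\es$ we conclude that
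\begin{equation}\label{bad}
\sup_{y\in O}\pp_y\big(\mathsf N\setminus(\mathsf D\cap\suc_\theta)\big)\le e^{-(\Delta+8\eta_1)/\es}.
\end{equation}

\step{5} {\it Reconstruction.} By Lemma \ref{rest}(b), a visit occurs with probability tending to one, uniformly for $x$ in a compact subset of $G$. Let $\Omega_*$ be the event that $n_*$ exists and $X_{n_*+\cdot}\in\mathsf D\cap\suc_\theta$. Let $\theta_*$ be $n_*$ plus the time $\theta$ of this shifted path. Combining \eqref{recon}, \eqref{mass} and \eqref{bad}, we get $\pp_x(\Omega_*)\to1$. Property (a) holds by the definition of $\mathsf D$.

For each integer $j$, the event $\Omega_*\cap\{n_*=j\}$ is the intersection of two events. The first is determined at the stopping time $j+\theta(X_{j+\cdot})$. The second says that the path after this time belongs to $\suc$. The strong Markov property gives (b).\qed

\section{The remaining action is exponential}\label{s:local}
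Here we prove Proposition \ref{local}. All estimates are uniform for $y$ in the given compact set, and we write $\psi_t$ for $\psi_ty$. By \eqref{gir}, the law $\pp_y(\,\cdot\mid\suc)$ is the law of $Y$, stopped at $\kappa$, reweighted in proportion to
$$
\mathcal W=\es^{-1/2}\,\mathbf 1_{\suc}\exp\Big(-\int_0^\kappa k(Y_s)\dd s\Big).
$$
We first study $Y$ without this weight.

\step{1} {\it Linearization.} Let $J(t,s)$ be the propagator of $\dot x=D\beta(\psi_t)x$. It is bounded by Lemma \ref{flow}(a). Put $\mathcal M_t=\sqrt{2\es}\int_0^t\sigma(Y_s)\dd B_s$ and $D_t=Y_t-\psi_t$. As long as $Y$ is in $U$,
\begin{equation}\label{voc}
D_t=\mathcal M_t+\int_0^tJ(t,s)\big(D\beta(\psi_s)\mathcal M_s+O(|D_s|^2)\big)\dd s .
\end{equation}
Let $\Omega_1$ be the event that $|\mathcal M_t|\le\es^{2/5}$ up to the minimum of $t_\es$ and the exit time from $U$. The exponential martingale inequality gives $\pp(\Omega_1^c)\le\es$ for small $\es$.

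On $\Omega_1$, as long as $|D|\le\es^{1/3}$, the right side of \eqref{voc} is at most $Ct_\es\es^{2/5}<\es^{1/3}$. Hence on $\Omega_1$ the process stays in $U$ up to $t_\es$, and
\begin{equation}\label{tube}
\sup_{t\le t_\es}|Y_t-\psi_t|\le\es^{1/3}.
\end{equation}
By Doob's inequality, replacing $\sigma(Y_s)$ by $\sigma(\psi_s)$ changes $\mathcal M$ on $[0,t_\es]$ by $O_\pp(\es^{5/6}t_\es^{1/2})$. Using \eqref{voc} again, we find
\begin{equation}\label{lin}
\sup_{t\le t_\es}\Big|\frac{Y_t-\psi_t}{\sqrt\es}-\zeta^y_t\Big|=o_\pp(1),\qquad\zeta^y_t=\sqrt2\int_0^tJ(t,s)\sigma(\psi_s)\dd B_s .
\end{equation}

\step{2} {\it The hitting time.} Let $\Theta_t=\int_0^tq(Y_s)\dd s$ and $R_t=\ell(y)e^{-\Theta_t}/\sqrt\es$. It\^o's formula gives
$$
e^{\Theta_t}\ell(Y_t)=\ell(y)+\sqrt{2\es}\int_0^te^{\Theta_s}\langle\nabla\ell,\sigma\dd B_s\rangle+O(\es e^{\Theta_t}).
$$
The martingale has quadratic variation $\es(e^{2\Theta_t}-1)$. Dividing by $\ell(y)$ and changing time, we obtain a standard Brownian motion $\bbb$ with
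\begin{equation}\label{clock}
\frac{\ell(Y_t)}{\sqrt\es\,R_t}=1+\bbb(R_t^{-2}-R_0^{-2})+O(\sqrt\es/R_t).
\end{equation}
Here $R_0\to\infty$, and $R_{t_\es}\to0$ uniformly on $\Omega_1$. Let $\varsigma$ be the first time at which $\bbb=-1$. Brownian motion goes below $-1$ immediately after $\varsigma$. It follows that $\pp(\suc\cap\{\kappa\le t_\es\})\to1$ and
$$
R_\kappa=\varsigma^{-1/2}+o_\pp(1).
$$
The variable $\varsigma^{-1/2}$ has the law of $|\bbb(1)|$.

If $\suc$ holds and $R_\kappa\ge u\ge1$, then for small $\es$ formula \eqref{clock} forces $\bbb$ to reach $-1/2$ before time $u^{-2}$. This has probability at most $2e^{-u^2/8}$. The family $R_\kappa\mathbf 1_\suc$ is therefore uniformly integrable.

\step{3} {\it The weight.} Since $k\ge k_0$, the expectation of $\mathcal W$ outside $\Omega_1\cap\{\kappa\le t_\es\}$ is at most $\es^{-1/2}(\es+e^{-k_0t_\es})$, which tends to zero. On this event, \eqref{tube} and \eqref{decay} give, with deterministic errors,
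$$
R_\kappa=R\,(1+o(1)),\qquad\mathcal W=\frac{R_\kappa\mathbf 1_\suc}{\ell(y)}\exp\Big(-\int_0^\kappa(k-q)(\psi_s)\dd s+o(1)\Big).
$$
We have $|(k-q)(\psi_s)|\le C\ell(\psi_s)\le Ce^{-k_0s}$, and $\kappa\to\infty$ in probability. The last integral is thus bounded and converges to a deterministic value. By uniform integrability,
$$
\e\big|\mathcal W-c(y)R_\kappa\mathbf 1_\suc\big|\to0,
$$
where $c(y)$ is bounded above and away from zero.

Up to a vanishing error in total variation, conditioning on $\suc$ therefore amounts to weighting the law of $Y$ by $\sqrt{\pi/2}\,R_\kappa\mathbf 1_\suc$. This weight turns the limiting density $\sqrt{2/\pi}\,e^{-r^2/2}$ of $R$ into the Rayleigh density $re^{-r^2/2}$. Together with \eqref{tube}, this proves the first assertion.

\step{4} {\it Fluctuations at an equilibrium.} Let $Z=\{z\}$, and define $t_*$ by $\ell(\psi_{t_*})=\sqrt\es$. Then $t_*\to\infty$ and $t_*=O(|\ln\es|)$. The propagator $J$ now decays exponentially. Hence $\zeta^y_{t_*+\cdot}$ converges in law, locally uniformly, to the stationary solution of
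$$
\mathrm d\zeta_t=M_*\zeta_t\dd t+\sqrt2\,\sigma(z)\dd B_t,\qquad t\in\rr .
$$
The component $\rho_t=\langle\xi,\zeta_t\rangle$ is a stationary Ornstein--Uhlenbeck process with rate $\lm$ and variance one. We write it as $\rho_t=e^{-\lm t}\bbb(e^{2\lm t})$, with a new Brownian motion $\bbb$, and again denote its hitting time of $-1$ by $\varsigma$. By \eqref{lin} and \eqref{decay}, jointly with the above convergence,
$$
\ell(Y_{t_*+t})/\sqrt\es\Rightarrow e^{-\lm t}+\rho_t=e^{-\lm t}\big(1+\bbb(e^{2\lm t})\big).
$$
The limit first vanishes at $T_*=(\ln\varsigma)/2\lm$, and it changes sign there. By Steps 2 and 3, $\kappa-t_*$ is tight. Consequently, before weighting,
$$
\big(R,(Y_\kappa-\psi_\kappa)/\sqrt\es\big)\Rightarrow(\varsigma^{-1/2},\zeta_{T_*}).
$$
By Step 3 and uniform integrability, the conditioned limit is the same pair under the weight $\sqrt{\pi/2}\,\varsigma^{-1/2}$.

\step{5} {\it Identification of the limit.} Let $\Pi=\mathrm{Id}-v_0\xi^\top$. Since $\Pi a(z)\xi=0$, the Brownian motions $\Pi\sigma(z)B$ and $\langle\xi,\sigma(z)B\rangle$ are independent. By \eqref{Mstar},
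$$
\zeta_t=\rho_tv_0+\int_0^\infty\rho_{t-s}\,e^{Ms}g\dd s+N_t,\qquad N_t=\sqrt2\int_{-\infty}^te^{M(t-s)}\Pi\sigma(z)\dd B_s .
$$
The process $N_t$ is stationary and independent of $\rho$. So $N_{T_*}$ has the law of $N$ and is independent of $\rho$, also under the weight. Define
$$
\mm(u)=\varsigma^{-1/2}\big(1+\bbb((1-u)\varsigma)\big),\qquad0\le u\le1 .
$$
Then $\mm(1)=\varsigma^{-1/2}$ and $\rho_{T_*-s}=e^{\lm s}\big(\mm(1-e^{-2\lm s})-\mm(1)\big)$. Thus $\zeta_{T_*}$ has the form \eqref{Xi}.

It remains to recognize $\mm$. Given $\varsigma$, the reversed path $1+\bbb(\varsigma-\cdot)$ is a three-dimensional Bessel bridge from $0$ to $1$ of duration $\varsigma$ \cite{Wil}. By scaling, $\mm$ is, given its endpoint, such a bridge on $[0,1]$. The weight depends only on this endpoint and makes it Rayleigh. A three-dimensional Bessel bridge from $0$ to a Rayleigh endpoint is a Brownian meander \cite{Imh}.\qed

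\section{Appendix}
\subsection{Large deviations for trajectories}
We use the following classical result; see \cite[Theorem 5.6.12 and Corollary 5.6.15]{DZ}. It is applied only to events determined before the process leaves a fixed ball, so the coefficients may be taken bounded and Lipschitz.

\begin{theorem}\label{ldp}
Let $Q\subset\rr^d$ be compact. Let $\mathsf F$ be closed and $\mathsf O$ be open in $C([0,n];\rr^d)$. Then
\begin{align*}
\limsup_{\es\to0}\es\ln\sup_{x\in Q}\pp_x(\mathsf F)&\le-\inf\{I_{[0,n]}(\phi):\phi\in\mathsf F,\ \phi(0)\in Q\},\\
\liminf_{\es\to0,\,x'\to x}\es\ln\pp_{x'}(\mathsf O)&\ge-\inf\{I_{[0,n]}(\phi):\phi\in\mathsf O,\ \phi(0)=x\}.
\end{align*}
The paths that start in $Q$ and have action at most a given constant form a compact set.
\end{theorem}

\begin{lemma}\label{rest}
Let $Q\subset G$ be compact and let $O\subset G$ be an open neighborhood of $\aaa$. The following bounds hold for small $\es$, uniformly in $x\in Q$.
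\begin{itemize}
\item[\rm(a)] For any $\Lambda>0$ there is $n$ such that the probability of staying in $Q$ on $[0,n]$ without resting in $O$ is at most $e^{-\Lambda/\es}$.
\item[\rm(b)] The probability of not resting in $O$ before $\tau$ is at most $e^{-c/\es}$, where $c>0$ does not depend on $O$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For some $m\ge2$, all orbits of $b$ issued from $Q$ lie in $O$ during $[m-1,m]$. By Theorem \ref{ldp}, staying in $Q$ on $[0,m]$ without doing so has exponentially small probability. Iterate using the Markov property.

(b) Enlarge $Q$ to a compact neighborhood of $\aaa$ in $G$. Let $Q'\subset G$ be a compact neighborhood of the closure of its forward orbit. Choose $m$ such that the time-$m$ map sends $Q$ into its interior. By Theorem \ref{ldp}, the process stays in $Q'$ on $[0,m]$ and ends in $Q$, except with probability $e^{-2c/\es}$. Here $c$ does not involve $O$. The process then stays in $Q'$ up to any fixed time $n$, except with probability $ne^{-2c/\es}$. Now apply (a) to $Q'$ with $\Lambda=2c$.
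\end{proof}

\subsection{Construction of the function \texorpdfstring{$\ell$}{l}}
We prove Lemma \ref{ell}. The Hamiltonian flow of $H$, linearized along $Z\times\{0\}$, reads
\begin{equation}\label{linham}
\dot x'=Db\,x'+2ap',\qquad\dot p'=-Db^\top p' .
\end{equation}
Its exponents are those of $b$ along $Z$ and their negatives. So $Z\times\{0\}$ is a hyperbolic equilibrium, or a periodic orbit that is hyperbolic within $\{H=0\}$. Its local stable manifold $\mathcal L\subset\{H=0\}$ is smooth, has dimension $d$, and contains $S\times\{0\}$. It is Lagrangian, because the flow preserves the symplectic form and contracts $T\mathcal L$ onto the direction of the flow.

At a point $(z,0)$ with $z\in Z$, the space $T\mathcal L$ is spanned by $T_zS\times\{0\}$ and one more vector $(x',p')$ whose orbit under \eqref{linham} decays exponentially. We have $p'\ne0$, since otherwise $x'\in T_zS$. We also have $p'\perp T_zS$, since $\mathcal L$ is Lagrangian. Along \eqref{linham}, the product $\langle p',x'\rangle$ has derivative $2\langle ap',p'\rangle>0$ and tends to zero. Hence $\langle p',x'\rangle<0$, and $x'$ is transversal to $S$.

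Over a tubular neighborhood of $Z$, the manifold $\mathcal L$ is thus the graph of a closed one-form vanishing on $S$. This form is exact, because its integral along $Z$ is zero. Write it as $-\mathrm dW$, with $W=0$ on $S$. Then $\nabla W=0$ on $S$, and $\nabla^2W(x',x')=-\langle p',x'\rangle>0$.

Let $f$ be a defining function of $S$ that is positive in $G$. The quotient $W/f^2$ is smooth and positive near $Z$, and we set $\ell=f\sqrt{2W/f^2}$. The identity $H(x,-\nabla W)=0$ is \eqref{hj}. The flow on $\mathcal L$ projects to that of $b-2a\nabla W=\beta$, which gives the last assertion.\qed

\subsection{Some local bounds}
\begin{lemma}\label{flow}
The following hold, with constants uniform in $y\in\bar U$.
\begin{itemize}
\item[\rm(a)] The propagator along $\psi_ty$ satisfies $\|J(t,s)\|\le C$ for $t\ge s\ge0$. If $Z$ is an equilibrium, then $\|J(t,s)\|\le Ce^{-c(t-s)}$.
\item[\rm(b)] If $y'\to y\in U_+$, then $\psi_ty'-\psi_ty\to0$ and $\ell(\psi_ty')/\ell(\psi_ty)\to1$, uniformly in $t\ge0$.
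\item[\rm(c)] If $Z=\{z\}$, then \eqref{expand} holds. The vector $u(y)$ is continuous in $y$ and lies in the invariant subspace of $M_*$ that corresponds to the eigenvalues of real part $-\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
By the asymptotic phase property, $|\psi_ty-z_y(t)|\le Ce^{-ct}$ for a solution $z_y$ on $Z$ that depends continuously on $y$. The propagator along $z_y$ obeys the bounds in (a), and Gronwall's lemma transfers them to $J$.

For (b), note that $z_{y'}=z_y(\cdot+s)$ with $s\to0$. The integrals of $q(z_{y'})-q(z_y)$ over $[0,t]$ are therefore $O(|s|)$, uniformly in $t$. The exponentially small remainders are handled by dominated convergence, and \eqref{decay} gives the claim.

For (c), let $P_*$ be the spectral projection onto the subspace in question. Write $\beta(x)=M_*(x-z)+\beta_2(x)$. Then $|\beta_2(\psi_ty)|\le Ce^{-3\nu t/2}$. The variation of constants formula gives \eqref{expand} with
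$$
u(y)=P_*(y-z)+\int_0^\infty e^{-M_*s}P_*\beta_2(\psi_sy)\dd s .\qedhere
$$
\end{proof}

\begin{lemma}\label{leave}
For $y\in U_+$ we have $\pp_y(\suc)\le e^{-W(y)/\es}$. There is $c_0>0$ such that, if in addition $\Psi(y)\le r_0/2$, then for every $r>0$
$$
\pp_y\{0<\ell(X_\kappa)\le r\}\le e^{(r^2/2-c_0)/\es}.
$$
\end{lemma}

\begin{proof}
The first bound is immediate from \eqref{gir}. The generator of $Y$ multiplies the function $e^{\alpha\Psi/\es}$ by
$$
\frac\alpha\es\big(\langle\beta,\nabla\Psi\rangle+\alpha\langle a\nabla\Psi,\nabla\Psi\rangle\big)+\alpha\tr(a\nabla^2\Psi).
$$
For a small fixed $\alpha>0$ this is at most $k_0$ on $\bar U$. Hence $\e\,e^{-k_0\kappa+\alpha\Psi(Y_\kappa)/\es}\le e^{\alpha\Psi(y)/\es}$. When $\ell(Y_\kappa)>0$, we have $\Psi(Y_\kappa)=r_0$. Inserting this into \eqref{gir} gives the second bound with $c_0=\alpha r_0/2$.
\end{proof}

\end{document}
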